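\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{definition}{Definition}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Per}{\operatorname{Per}_0}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y_{M,2}}
\newcommand{\sT}{\mathsf T}

\begin{document}
\title{Phase separation in the small order limit of aggregation-diffusion equations with Riesz potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

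\begin{abstract}
We study the limit $s\to0$ of an aggregation-diffusion equation with Riesz potential of order $s$, in the regime where the formal limit is a forward-backward porous medium equation. For arbitrary data of finite energy and second moment, we prove that weak limits are Young measure solutions of this equation. This answers a question of Huang, Mainini, V\'azquez and Volzone. We then show that every solution separates into two phases at an algebraic rate, and that on the time scale $1/s$ subsequences converge strongly to moving sets. When these sets are smooth and have no cavities, they follow a Hele-Shaw flow driven by a logarithmic nonlocal curvature. For separated initial data we obtain a global weak solution of this flow, with no assumption of regularity or of convergence of the energies.
\end{abstract}

\section{Introduction}

This paper is about the behavior as $s\to0$ of the solutions to
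\begin{equation}\label{eq}
\partial_t\rho=\Delta\rho^m+\beta\Delta\rho^2-\chi\,\nabla\cdot(\rho\nabla K_s*\rho)\qquad\text{in }(0,\infty)\times\R^d .
\end{equation}
Here $d\ge1$, $m>2$, $\beta\ge0$, $\chi>0$, and $K_s(x)=c_{d,s}|x|^{2s-d}$ is the kernel of $(-\Delta)^{-s}$, so that $c_{d,s}/s\to c_d:=\pi^{-d/2}\Gamma(d/2)$. The equation is the Wasserstein gradient flow of
\[
\cF_s[\rho]=\frac1{m-1}\int\rho^m+\beta\int\rho^2-\frac\chi2\int\rho\,K_s*\rho .
\]
We work in the set $\cY$ of nonnegative $\rho\in L^1\cap L^m(\R^d)$ with mass $M$, center of mass $0$ and finite second moment $V[\rho]:=\int|x|^2\rho$.

The formal limit of \eqref{eq} is
\begin{equation}\label{fb}
\partial_t\rho=\Delta P(\rho),\qquad P(z):=z^m-(\chi/2-\beta)z^2 .
\end{equation}
Huang, Mainini, V\'azquez and Volzone \cite{HMVV} justified this limit for $\beta\ge\chi/2$. For $\beta<\chi/2$ they proved that the stationary states converge to the characteristic function of a ball, multiplied by $\rho_*=(\chi/2-\beta)^{1/(m-2)}$. In this second case $P$ is decreasing near $0$, so \eqref{fb} is a forward-backward equation. They asked \cite[Section 6]{HMVV} whether the solutions to \eqref{eq} still converge in some sense to a solution to \eqref{fb}, and specifically whether their weak limits are Young measure solutions of the kind introduced by Plotnikov \cite{Pl}.

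We assume $\beta<\chi/2$ from now on. After dividing $\rho$ by $\rho_*$ and rescaling time, we may suppose that
\[
b:=\chi/2=1+\beta,\qquad \rho_*=1,\qquad P(z)=z^m-z^2 .
\]
We also write $Q(z):=z^m+\beta z^2=P(z)+bz^2$.

Plotnikov's analysis concerns the pseudo-parabolic regularization of a forward-backward equation. It rests on an infinite family of entropies, for which we know no analogue in \eqref{eq}. Regularizations of Cahn--Hilliard type are closer to our problem. In one dimension they converge to a Stefan problem if the data are energetically well prepared \cite{BBMN,D}. For aggregation-diffusion equations with a concentrating integrable kernel, Kim, Mellet and Wu \cite{KMW} and Mellet \cite{Me} derived a Stefan problem and, on a longer time scale, the Hele-Shaw flow with surface tension; see also \cite{JM,KL}. The results of \cite{KMW,Me} assume that the energies converge along the evolution. Our main concern is the opposite situation, in which the data may lie in the unstable range of $P$ and the phases have yet to form.

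For a Lipschitz vector field $\zeta$ of class $C^1$, the first variation of the energy is
\begin{gather*}
\delta\cF_s[\rho](\zeta):=-\int Q(\rho)\dv\zeta+b\,\cI_s(\rho;\zeta),\\
\cI_s(\rho;\zeta):=(d-2s)c_{d,s}\iint\frac{(\zeta(x)-\zeta(y))\cdot(x-y)}{|x-y|^{d+2-2s}}\rho(x)\rho(y)\,dx\,dy .
\end{gather*}
The dissipation is $\cD_s[\rho]:=\sup\{\delta\cF_s[\rho](\zeta)^2:\ \zeta\in C^\infty_c(\R^d;\R^d),\ \int\rho|\zeta|^2\le1\}$.

\begin{definition}\label{def}
A narrowly continuous curve $\rho:[0,\infty)\to\cY$ is an \emph{energy solution} to \eqref{eq} if $\frac d{dt}\int\varphi\rho=-\delta\cF_s[\rho](\nabla\varphi)$ in the sense of distributions for all $\varphi\in C_c^\infty(\R^d)$, and if, for $t'=0$ and for a.e.\ $t'>0$,
\begin{equation}\label{edi}
\cF_s[\rho(t)]+\int_{t'}^t\cD_s[\rho]\le\cF_s[\rho(t')]\qquad\text{for all }t>t'.
\end{equation}
\end{definition}

For $s\le1/4$ such solutions exist for every datum in $\cY$, and they include the gradient flow solutions of \cite{HMVV}; see Proposition \ref{exist}. In all the statements below, $0<s\le1/4$ and $\rho_s$ is any energy solution whose initial datum satisfies
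\begin{equation}\label{data}
\|\rho_s(0)\|_{m}+V[\rho_s(0)]\le\Lambda
\end{equation}
with $\Lambda$ independent of $s$. Any fixed datum in $\cY$ is allowed. The first theorem answers the question in \cite{HMVV}.

\begin{thm}\label{thmA}
Every vanishing sequence of orders has a subsequence $(s_k)$ such that $\rho_{s_k}(t)\to\rho(t)$ narrowly for all $t\ge0$, where $\rho:[0,\infty)\to\cY$ is narrowly continuous. There is a function $p$, belonging to $L^{(m+1)/m}((0,T)\times\R^d)$ for all $T$, such that $\int_0^\infty\!\int|\nabla p|^2/\rho<\infty$ and
\begin{equation}\label{sand}
\partial_t\rho=\Delta p\quad\text{in distributions},\qquad P(\rho)\le p\le P(\rho)_+\quad\text{a.e.}
\end{equation}
Moreover, $(\rho_{s_k}-1)_+\to(\rho-1)_+$ strongly in $L^m((0,T)\times\R^d)$.
\end{thm}

The two inequalities in \eqref{sand} say exactly that $\rho(t,x)$ is in the convex hull of the roots $z\ge0$ of $P(z)=p(t,x)$. There are at most two roots. Hence there is a unique probability measure $\nu_{t,x}$ on them with barycenter $\rho(t,x)$, and
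\[
\partial_t\int z\,d\nu_{t,x}(z)=\Delta\int P(z)\,d\nu_{t,x}(z).
\]
This is a Young measure solution to \eqref{fb} with the structure found in \cite{Pl}: a superposition of phases at a common pressure. We do not claim that it is unique; see Section \ref{open}.

Weak convergence does not show whether the solutions actually separate into the phases $0$ and $1$. We prove that they always do. Let $\kappa:=\frac{m-2}{m-1}$ and $\cE_s:=\cF_s+\kappa M$. By \cite[Proposition 3.1]{HMVV}, $-\kappa M$ is the minimum of the limit energy.

\begin{thm}\label{thmB}
There is $C=C(d,m,\beta,M,\Lambda)$ such that, for all $s\in(0,1/4]$ and $t>0$,
\[
\big|\cE_s[\rho_s(t)]\big|+\int\min\big\{\rho_s(t),(\rho_s(t)-1)^2\big\}\,dx\le C\Big(s+\frac1t\Big)^{\frac2{d+4}} .
\]
\end{thm}

The two phases could still be mixed at microscopic scales. The next theorem shows that such mixtures have coarsened by times of order $1/s$, and it identifies the subsequent motion. For a smooth bounded set $E$ and $x\in\partial E$, let
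\[
H_E(x):=\chi c_d\lim_{r\to0}\int_{|x-y|>r}\frac{\frac12\one_{B_1}(x-y)-\one_E(y)}{|x-y|^d}\,dy .
\]
Up to constants this is the $0$-fractional curvature of \cite{CDNP}. The limit problem is the Hele-Shaw flow
\begin{equation}\label{HS}
\Delta\psi=0\ \text{ in }E_\tau,\qquad\psi=H_{E_\tau}\ \text{ and }\ v_{\mathbf n}=-\partial_{\mathbf n}\psi\ \text{ on }\partial E_\tau,
\end{equation}
where $v_{\mathbf n}$ is the outer normal velocity. Its weak forms involve
\[
\cI(E;\zeta):=\lim_{s\to0}s^{-1}\cI_s(\one_E;\zeta),\qquad\text{for }\dv\zeta=0\text{ a.e.\ in }E .
\]
This limit exists in all the cases below, and $b\,\cI(E;\zeta)=\int_{\partial E}H_E\,\zeta\cdot\mathbf n$ if $E$ is smooth. We denote by $N$ the fundamental solution of $-\Delta$.

\begin{thm}\label{thmC}
Every vanishing sequence of orders has a subsequence $(s_k)$ for which there are sets $E_\tau$ of measure $M$ with the following properties.
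\begin{itemize}
\item[(i)] $\rho_{s_k}(\tau/s_k,x)\to\one_{E_\tau}(x)$ strongly in $L^1\cap L^m((0,T)\times\R^d)$ for every $T>0$.
\item[(ii)] Let $I$ be an open interval and $\Omega$ an open set such that $|E_\tau\cap\Omega|=0$ for a.e.\ $\tau\in I$. If $\varphi=-N*f$ with $0\le f\in C_c^\infty(\Omega)$, then
\begin{equation}\label{rich}
\frac d{d\tau}\int_{E_\tau}\varphi\,dx\le-b\,\cI(E_\tau;\nabla\varphi)\qquad\text{in distributions on }I.
\end{equation}
Equality holds if $\R^d\setminus\Omega$ is bounded and $\Omega$ has no bounded component.
\item[(iii)] If $d\ge2$ and, on some time interval, $E_\tau$ is a smooth family of smooth bounded open sets with $\R^d\setminus\overline{E_\tau}$ connected, then it is a classical solution to \eqref{HS} on that interval.
\end{itemize}
\end{thm}

The formulation \eqref{rich} follows Richardson's description of Hele-Shaw flows by harmonic moments \cite{Ri}. If the phases are already separated at $t=0$, we obtain a complete weak formulation for arbitrary measurable sets. Let
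\[
\Per(E):=(2\pi)^{-d}\int\log(|\xi|^2)\,|\widehat{\one_E}(\xi)|^2\,d\xi .
\]
This is the quadratic form of the logarithmic Laplacian \cite{CW}. Up to normalization and a multiple of $|E|$, it is the $0$-fractional perimeter of \cite{DNP}.

\begin{thm}\label{thmD}
Assume in addition that $\cE_s[\rho_s(0)]\le\Lambda s$. Then $(s_k)$ can be chosen so that $\rho_{s_k}(\tau/s_k)\to\one_{E_\tau}$ in $L^1(\R^d)$ for every $\tau\ge0$. There is a vector field $v$ such that $\partial_\tau\one_{E_\tau}+\dv(\one_{E_\tau}v)=0$ and, for a.e.\ $\tau$,
\begin{equation}\label{darcy}
\int_{E_\tau}v\cdot\zeta\,dx=-b\,\cI(E_\tau;\zeta)\qquad\text{for all }\zeta\in C^1_c\text{ with }\dv\zeta=0\text{ a.e.\ in }E_\tau .
\end{equation}
Moreover, for every $\tau\ge0$,
\begin{equation}\label{edilim}
b\Per(E_\tau)+\int_0^\tau\!\!\int_{E_{\tau'}}|v|^2\,dx\,d\tau'\le\liminf_{k\to\infty}s_k^{-1}\cE_{s_k}[\rho_{s_k}(0)] .
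\end{equation}
If $\rho_s(0)=\one_{E_0}\in\cY$ and $\Per(E_0)<\infty$, the assumption holds for some $\Lambda$ and the right hand side is $b\Per(E_0)$.
\end{thm}

The proofs start from the classical representation of $K_s$ as a superposition of Bessel kernels. Each Bessel kernel has an explicit stress tensor, as in the single-kernel models \cite{KMW,Me}. Here each dyadic scale carries a weight $O(s)$, so Littlewood--Paley theory makes all the gradient terms in the stress of order $s$, however much $\rho$ oscillates. What remains is a scalar pressure, which we study by Jensen's inequality and Hopf's maximal ergodic inequality. To reach times of order $1/s$ we use a second, almost monotone functional. The energy gives no useful bound on the velocity at that scale, and we obtain compactness in time from the Krylov--Tso maximum principle instead.

\subsection*{Plan of the paper}
Section \ref{stress} introduces the pressure and the basic estimates. Theorem \ref{thmA} is proved in Section \ref{young} and Theorem \ref{thmB} in Section \ref{separation}. Section \ref{slow} contains the proofs of Theorems \ref{thmC} and \ref{thmD}. Section \ref{open} lists what remains open. Two technical proofs are given in the Appendix.

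\section{The stress tensor and the pressure}\label{stress}

We denote by $C,c$ positive constants depending only on $d,m,\beta,M,\Lambda$. Further dependence is shown by subscripts. By Plancherel's theorem, $\int\rho K_s*\rho\le\|\rho\|_2^2+CM^2$. Since $m>2$, \eqref{edi} and \eqref{data} give
\begin{equation}\label{apriori}
\sup_{t\ge0}\|\rho_s(t)\|_m\le C_0,\qquad\int_0^\infty\cD_s[\rho_s]\,dt\le C .
\end{equation}
Let $\cA$ be the set of $\rho\ge0$ with $\|\rho\|_1\le M$ and $\|\rho\|_m\le C_0$. We fix an exponent $q\in(1,m/2)$, with conjugate $q'$, such that
\begin{equation}\label{q}
d(q-1)\le\min\Big\{\frac18,\frac{m-2q}{m-1}\Big\}.
\end{equation}

Let $G_\eps=\eps^{-d/2}G_1(\cdot/\sqrt\eps)$ be the kernel of $(1-\eps\Delta)^{-1}$. It is a radially decreasing probability density. Taking Fourier transforms gives Balakrishnan's formula
\[
K_s=\int_0^\infty G_\eps\,d\mu_s(\eps),\qquad d\mu_s(\eps):=\frac{\sin\pi s}\pi\,\eps^{s-1}d\eps .
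\]
Define $\eps_s$ by $\mu_s((0,\eps_s))=1$. Then $1\le\eps_s\le2$ and $\eps_s\to1$ as $s\to0$. The even probability density $J_s:=\int_0^{\eps_s}G_\eps\,d\mu_s$ satisfies $\int|x|J_s\le Cs$, and so
\begin{equation}\label{comm}
\|w-J_s*w\|_r\le Cs\|\nabla w\|_r,\qquad1\le r\le\infty .
\end{equation}
For $\rho\in\cA$ we set $u_\eps:=G_\eps*\rho$ and
\begin{gather*}
U:=\Big(\int_0^{\eps_s}u_\eps^2\,d\mu_s\Big)^{1/2},\qquad\Pi=\Pi_s[\rho]:=Q(\rho)-bU^2=P(\rho)+b(\rho^2-U^2),\\
R=R_s[\rho]:=b\int_0^\infty\eps\big(2\nabla u_\eps\otimes\nabla u_\eps-|\nabla u_\eps|^2\,\mathrm{Id}\big)d\mu_s-b\int_{\eps_s}^\infty u_\eps^2\,d\mu_s\ \mathrm{Id}.
\end{gather*}
We call $\Pi$ the pressure. We define $R_0[\rho]$ by the same formula as $R_s[\rho]$, with $d\eps/\eps$ in place of $d\mu_s$ and $1$ in place of $\eps_s$. Jensen's inequality gives
\begin{equation}\label{jensen}
J_s*\rho\le U,\qquad U^2\le J_s*\rho^2 .
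\end{equation}
The operators $\sT_0:=\Delta^{-1}\dv\dv$ and $\sT_1:=(\Delta-1)^{-1}\dv\dv$ are bounded on $L^r$ for $1<r<\infty$. The following lemma is proved in the Appendix.

\begin{lem}\label{lemR}
Let $\rho\in\cA$.
\begin{itemize}
\item[(a)] For every Lipschitz $\zeta\in C^1$ we have $-\delta\cF_s[\rho](\zeta)=\int(\Pi\dv\zeta+R:\nabla\zeta)$. Moreover, $|\int\rho K_s*\rho-\int U^2|\le Cs$.
\item[(b)] $\|R\|_r\le C_rs(1+\|\rho\|_{2r})^2$ for $1\le r<\infty$. If $s_k\to0$ and $\rho_k\to\rho$ in $L^1\cap L^m$, then $R_{s_k}[\rho_k]/s_k\to R_0[\rho]$ in $L^1\cap L^{m/2}$.
\item[(c)] $\|\sT_1R\|_1\le Cs(1+V[\rho])$.
\end{itemize}
\end{lem}

The dissipation controls the corrected pressure $\bar\Pi:=\Pi+\sT_1R$.

\begin{lem}\label{lemD}
Let $\rho\in\cA$ and $\cD:=\cD_s[\rho]<\infty$. Then
\begin{equation}\label{balance}
\nabla\Pi+\dv R=-j,\qquad\text{where }\int|j|^2/\rho=\cD .
\end{equation}
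Moreover $\bar\Pi\in W^{1,q}(\R^d)$ and, for every ball $B$,
\begin{gather}
\|\nabla\bar\Pi\|_q\le C(\sqrt\cD+s),\qquad\|\bar\Pi\|_{L^q(B)}\le C_B(\sqrt\cD+s),\label{grad}\\
\int\big(\rho^{m+1}+|\Pi|^{(m+1)/m}\big)\le C(1+\cD).\label{high}
\end{gather}
\end{lem}

\begin{proof}
Identity \eqref{balance} follows from Lemma \ref{lemR}(a) and the Riesz representation theorem. By H\"older's inequality, $\|j\|_{2l/(l+1)}^2\le\cD\|\rho\|_l$ for $l\ge1$. In particular $\|j\|_1+\|j\|_q\le C\sqrt\cD$. From \eqref{balance} we get
\[
\bar\Pi=(1-\Delta)^{-1}(\Pi+\dv j),\qquad\nabla\bar\Pi=(1-\Delta)^{-1}(\nabla\dv j-j-\dv R).
\]
Let $\Gamma$ be the standard Gaussian. Since $\|\bar\Pi-\Gamma*\bar\Pi\|_r\le C\|\nabla\bar\Pi\|_r$, we obtain for $1<r<\infty$
\[
\|\nabla\bar\Pi\|_r+\|\bar\Pi-\Gamma*\Pi\|_r+\|\Pi-\Gamma*\Pi\|_r\le C_r(\|j\|_r+\|R\|_r).
\]
We also have $\|\Gamma*\Pi\|_r\le C\|\Pi\|_1\le C$ and, by \eqref{balance},
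$\|\Gamma*\Pi\|_\infty\le\|\partial_1\cdots\partial_d\Gamma*\Pi\|_1\le C(\|j\|_1+\|R\|_1)$. Taking $r=q$ proves the claims on $\bar\Pi$.

Since $\rho^m\le\Pi+bU^2$, the same estimates give
\begin{equation}\label{boot}
\|\rho\|_{mr}^m\le C_r\big(1+\|j\|_r+\|\rho\|_{2r}^2\big).
\end{equation}
If $\rho\in L^l$ with $m\le l<m+1$, the right hand side is finite for $r=\min\{\frac{2l}{l+1},\frac l2\}$, and $mr/l\ge\min\{\frac{2m}{m+2},\frac m2\}>1$. After finitely many steps we find $X:=1+\|\rho\|_{m+1}<\infty$. Then \eqref{boot} with $r=\frac{m+1}m$ gives $X^m\le C(X^2+\sqrt{\cD X})$. Hence $X^{m+1}\le X^{2m-1}\le C(1+\cD)$, and \eqref{high} follows.
\end{proof}

The next inequality is the source of phase separation. It says that densities between $0$ and $1$ require a negative pressure. Write $\Pi=b(\ell(\rho)^2-U^2)$ with $\ell:=\sqrt{Q/b}$, and let $\Pi_-:=\max\{-\Pi,0\}$. Note that $\ell(z)\le z$ for $z\le1$ and $\ell(z)\ge1$ for $z\ge1$. We set
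\[
g:=\big(\min\{U,1\}-\min\{\ell(\rho),1\}\big)_+,\qquad\Phi_\lambda(z):=\log\big(1+\min\{z,1\}/\lambda\big).
\]

\begin{lem}\label{master}
Let $\rho\in\cA$. Then $g^2\le C(1-\rho)_+\Pi_-$. For every $\lambda>0$ and every bounded $w\ge0$,
\begin{equation}\label{mast}
c\int w\,\frac{\rho(1-\rho)_+}{\lambda+\rho}\le\int\frac{wg}{\lambda+\ell(\rho)}+\int(w-J_s*w)\,\Phi_\lambda(\rho).
\end{equation}
\end{lem}

\begin{proof}
Where $g>0$ we have $\rho<1$ and $U>\ell(\rho)$. If $\rho\le\frac12$, then $g^2\le U^2-\ell(\rho)^2=\Pi_-/b$. If $\frac12<\rho<1$, then $g^2\le(1-\ell(\rho))(U-\ell(\rho))\le C(1-\rho)\Pi_-$.

The function $\Phi_\lambda$ is concave and nondecreasing. By \eqref{jensen},
\[
J_s*\Phi_\lambda(\rho)\le\Phi_\lambda(U)\le\Phi_\lambda(\ell(\rho))+\frac g{\lambda+\ell(\rho)} .
\]
The difference $\Phi_\lambda(z)-\Phi_\lambda(\ell(z))$ vanishes for $z\ge1$. For $z<1$ it is at least $\frac{z-\ell(z)}{\lambda+z}\ge c\frac{z(1-z)}{\lambda+z}$. We multiply by $w$ and integrate.
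\end{proof}

\begin{remark}\label{cheb}
We shall pass from fixed times to time integrals as follows. Let $f_k,Y_k\ge0$ be functions on $(0,T)$ with $\sup_k\int_0^TY_k<\infty$. Suppose that, for a.e.\ $t$, $f_k(t)\to0$ along every subsequence on which $Y_k(t)$ is bounded. Then $f_k\to0$ in measure. Indeed, $f_k\one_{\{Y_k\le L\}}\to0$ a.e.\ for each $L$, and $|\{Y_k>L\}|=O(1/L)$.
\end{remark}

We also note that if $\rho_k\in\cA$ converge narrowly, then $G_\eps*\rho_k$ converge strongly in $H^1$ for each $\eps$. This holds because the Fourier transforms of $\rho_k$ are bounded in $L^2$ and converge locally uniformly. The last statement of this section is proved in the Appendix.

\begin{prop}\label{exist}
Let $\beta\ge0$ and $0<s\le1/4$. For every datum in $\cY$, the JKO scheme of \cite{HMVV} has limit curves, and each of them is an energy solution.
\end{prop}

\section{Young measure solutions in the limit $s\to0$}\label{young}

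We need a weak type estimate with constant exactly one:
\begin{equation}\label{hopf}
\Big|\Big\{\sup_{\eps>0}G_\eps*f>y\Big\}\Big|\le\frac1y\int f\qquad\text{for }0\le f\in L^1,\ y>0 .
\end{equation}
Hopf's maximal inequality \cite[Section 1.6]{Kr} gives this bound for the Ces\`aro means of any positive operator $A$ that contracts both $L^1$ and $L^\infty$. Take $Af=G_{\eps_0}*f$. For $\eps>\eps_0$ and $\theta=\eps_0/\eps$ we have $G_\eps*f=\sum_{i\ge0}\theta(1-\theta)^iA^i(Af)$, which is a convex combination of Ces\`aro means of $Af$. Letting $\eps_0\to0$ gives \eqref{hopf}.

\begin{prop}[Equation of state]\label{state}
Let $s_k\to0$ and let $\rho_k\in\cA$ converge narrowly to $\rho$, with $\cD_{s_k}[\rho_k]$ bounded. Then $\Pi_k:=\Pi_{s_k}[\rho_k]$ is relatively compact in $L^1_{loc}$, and every limit point $p$ satisfies $P(\rho)\le p\le P(\rho)_+$ a.e. Moreover, $(\rho_k-1)_+\to(\rho-1)_+$ in $L^m$.
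\end{prop}

\begin{proof}
Compactness follows from \eqref{grad} and $\|\sT_1R\|_q\le Cs$. We may assume that $\Pi_k\to p$ in $L^1_{loc}$ and that $(\rho_k)$ generates a Young measure $\tilde\nu_x$, with barycenter $\rho(x)$. By \eqref{high}, $\rho_k^m$ is equi-integrable. Let $z_-(x)\le z_+(x)\le\infty$ be the infimum and the supremum of the support of $\tilde\nu_x$. By \eqref{comm}, $J_{s_k}*f_k-f_k\to0$ in distributions whenever $(f_k)$ is bounded in $L^1$.

\emph{Step 1: the largest phase.} Let $\theta(z)=\min\{1,(z-a)_+\}$ with $a\in\mathbb Q$, and let $\Theta(y)=\int_0^y\theta(\sqrt{y'})\,dy'$. The function $\Theta$ is convex and nondecreasing, so \eqref{jensen} gives
\[
b^{-1}\theta(\rho_k)(P(\rho_k)-\Pi_k)=\theta(\rho_k)(U_k^2-\rho_k^2)\le\Theta(U_k^2)-\Theta(\rho_k^2)\le J_{s_k}*\Theta(\rho_k^2)-\Theta(\rho_k^2).
\]
Hence $\int\theta(z)(P(z)-p(x))\,d\tilde\nu_x\le0$ for a.e.\ $x$ and all rational $a$. Letting $a\uparrow z_+$ shows that
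\begin{equation}\label{top}
z_+<\infty\qquad\text{and}\qquad P(z_+)\le p .
\end{equation}

\emph{Step 2: the smallest phase.} Now let $\theta(z)=\min\{1,(a-z)_+\}$ and $\Theta(z)=\int_0^z\theta$, which is concave and nondecreasing. Then
\[
\theta(\rho_k)(U_k-\rho_k)\ge\Theta(U_k)-\Theta(\rho_k)\ge J_{s_k}*\Theta(\rho_k)-\Theta(\rho_k).
\]
Since $bU_k^2=Q(\rho_k)-\Pi_k$, we find that $Q\ge p(x)$ on the support of $\tilde\nu_x$ and that
\[
\int\theta(z)\Big(\sqrt{z^2+(P(z)-p(x))/b}-z\Big)d\tilde\nu_x\ge0 .
\]
Letting $a\downarrow z_-$ gives $P(z_-)\ge p$.

If $p(x)>0$, this and \eqref{top} force $z_-=z_+=\rho>1$ and $p=P(\rho)$. If $p(x)\le0$, then $z_+\le1$. In both cases $p\le P(\rho)_+$, and $(z-1)_+=(\rho(x)-1)_+$ for $\tilde\nu_x$-a.e.\ $z$. The strong convergence follows from Vitali's theorem. Finally, $P$ is increasing on $[z_0,\infty)$, where $z_0=(2/m)^{1/(m-2)}$. So \eqref{top} gives $P(\rho)\le p$ on $\{\rho\ge z_0\}$.

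\emph{Step 3: the unstable range.} Fix $a\in(0,1)$ and let $c_a:=\min_{z\ge0}(Q(z)-abz^2)$. Define $\bar\eps=\bar\eps_k\to0$ by $\mu_{s_k}((0,\bar\eps))=a$. We use $\|G_\eps*f-f\|_1\le C\sqrt\eps\|\nabla f\|_1$ twice. For $\eps<\bar\eps$ we have $u_\eps^2\le G_\eps*\rho_k^2$ and
\[
\|G_\eps*G_{\bar\eps}*\rho_k^2-G_{\bar\eps}*\rho_k^2\|_1\le C\sqrt{\eps/\bar\eps}.
\]
For $\eps>\bar\eps$ we have $\|G_{\bar\eps}*u_\eps^2-u_\eps^2\|_1\le C\sqrt{\bar\eps/\eps}$. Since $d\mu_s\le Cs\,d\eps/\eps$ on $(0,\eps_s)$, both errors integrate to $O(s_k)$. Therefore, up to a term that vanishes in $L^1$,
\[
G_{\bar\eps}*\Pi_k\ge G_{\bar\eps}*\big(Q(\rho_k)-ab\rho_k^2\big)-b\int_{\bar\eps}^{\eps_{s_k}}u_\eps^2\,d\mu_{s_k}\ge c_a-b\int_{\bar\eps}^{\eps_{s_k}}u_\eps^2\,d\mu_{s_k}.
\]

Let $B$ be a ball. The function $u_\eps-G_\eps*(\rho_k\one_B)$ is bounded in $L^m$, and its $L^1(B)$ norm is at most $\|\rho_k\|_2\|G_\eps*\one_B-\one_B\|_2$. It thus tends to $0$ in $L^2(B)$ as $\eps\to0$, uniformly in $k$. Also $\mu_{s_k}((\eps_0,\eps_{s_k}))\to0$ for each $\eps_0>0$, and $G_{\bar\eps}*\Pi_k\to p$ in $L^1(B)$. Hence, up to a term that vanishes in $L^1(B)$,
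\[
p\ge c_a-b(1-a)\Big(\sup_\eps G_\eps*(\rho_k\one_B)\Big)^2\qquad\text{in }B .
\]
For $y>0$ let $S:=\{p<c_a-b(1-a)y^2\}$. By \eqref{hopf} we get $|S\cap B|\le y^{-1}\int_B\rho$. Since $B$ is arbitrary, $\rho\ge y$ a.e.\ in $S$.

We use this for all rational $a,y$. By continuity, at a.e.\ point $p\ge c_a-b(1-a)\rho^2$ for all $a\in[0,1]$. If $\rho<z_0$ we may choose $ab=\beta+\frac m2\rho^{m-2}$. As $Q(z)$ is a convex function of $z^2$, this choice gives $c_a=Q(\rho)-ab\rho^2$, and so $p\ge P(\rho)$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thmA}]
By Lemmas \ref{lemR} and \ref{lemD},
\begin{equation}\label{cont}
\partial_t\rho_s=-\dv j=\Delta\Pi+\dv\dv R .
\end{equation}
By \eqref{apriori} and \cite[Theorem 8.3.1]{AGS}, $W_2(\rho_s(t),\rho_s(t'))\le C|t-t'|^{1/2}$. The Ascoli--Arzel\`a theorem \cite[Proposition 3.3.1]{AGS} gives the subsequence and the curve $\rho$. By \eqref{high} we may assume that $\Pi_k\rightharpoonup p$ in $L^{(m+1)/m}((0,T)\times\R^d)$ for all $T$. Since $\|R\|_1\le Cs$, we get $\partial_t\rho=\Delta p$ and $j_k\rightharpoonup-\nabla p$. The bound on $\iint|\nabla p|^2/\rho$ follows by lower semicontinuity.

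For a ball $B$, let $f_k(t)$ be the integral over $B$ of the distance from $\Pi_k(t,x)$ to the interval $[P(\rho(t,x)),P(\rho(t,x))_+]$. By Proposition \ref{state} and Remark \ref{cheb}, $f_k\to0$ in measure, hence in $L^1(0,T)$ by \eqref{high}. The constraint is convex, so it passes to the weak limit $p$. The same argument applies to the bounded functions $t\mapsto\|(\rho_{s_k}(t)-1)_+-(\rho(t)-1)_+\|_m$.
\end{proof}

\section{Phase separation}\label{separation}

We first show that the pressure cannot be much above zero where $\rho<1$.

\begin{lem}\label{positive}
For all $\rho\in\cA$ and $f\in W^{1,q}(\R^d)$,
\begin{equation}\label{pos1}
\int(1-\rho)_+\min\{f,\Pi\}_+\le C\int_{\{f>0\}}(f-\Pi)_++Cs^{3/4}\|\nabla f\|_q+Cs^{3/2}.
\end{equation}
In particular,
\begin{equation}\label{pos2}
\int(1-\rho)_+\Pi_+\le Cs(1+V[\rho])+Cs^{3/4}\sqrt{\cD_s[\rho]}.
\end{equation}
\end{lem}

\begin{proof}
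Let $e:=(f-\Pi)_+\one_{\{f>0\}}$. For $y>0$ we apply \eqref{mast} with $\lambda=\sqrt{y/b}$ and $w=\min\{1,(f/y-1)_+\}$.

Where $\min\{f,\Pi\}>2y$ and $\rho<1$, we have $w=1$ and $b\rho^2\ge Q(\rho)\ge\Pi>y$, so $\rho>\lambda$. Where $wg>0$, we have $f>y$ and $\Pi<0$, so $e>y$ and $g\le C\sqrt e$. Finally, $\|w-J_s*w\|_q\le Csy^{-1}\|\nabla f\|_q$ and $\Phi_\lambda(\rho)^{q'}\le C\rho/\lambda$. Hence
\[
\int_{\{\min\{f,\Pi\}>2y\}}(1-\rho)_+\le C\int_{\{e>y\}}\sqrt{e/y}+Cs\,y^{-1-\frac1{2q'}}\|\nabla f\|_q .
\]
We integrate over $y>s^3$. Since $q'\ge6$, this gives
\[
\int(1-\rho)_+\big(\min\{f,\Pi\}-2s^3\big)_+\le C\int e+Cs^{3/4}\|\nabla f\|_q .
\]
On $\{\rho<1\}$ we also have $\min\{\Pi_+,2s^3\}\le\sqrt{2bs^3}\,\rho$, and \eqref{pos1} follows. For \eqref{pos2}, take $f=\bar\Pi$ and use Lemma \ref{lemR}(c) and \eqref{grad}.
\end{proof}

Let $\eta_\delta$ be a radial mollifier supported in $B_\delta$, and let $N_\delta:=\eta_\delta*N$. Then $N_\delta$ has bounded first and second derivatives, $N_\delta=N$ outside $B_\delta$, and $\|N_\delta-N\|_1\le C\delta^2$. We write $h:=(\rho-1)_+$ and
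\[
\cX_s[\rho]:=\int\big((1-\rho)_+|\Pi|+h^2+h^{m+1}\big).
\]

\begin{prop}[Estimate up to times of order $1/s$]\label{lyap}
For all $t\ge0$,
\[
V[\rho_s(t)]+\int_0^t\cX_s[\rho_s]\le Ce^{Cst}.
\]
\end{prop}

\begin{proof}
Consider the functional
\[
\mathcal L[\rho]:=\frac12\int\rho\,N*\rho+\frac1{2d}V[\rho].
\]
In every dimension $N\ge-|x|$ and $N_+\in L^1+L^\infty$. Hence $cV-C\le\mathcal L\le C(1+V)$ on $\cA$.

Put $\sigma:=\Pi\,\mathrm{Id}+R$. It is bounded in $L^1$, so by a cutoff argument \eqref{cont} may be tested with smooth functions of bounded Hessian. This gives
\[
\frac d{dt}V=2\int\operatorname{tr}\sigma,\qquad\frac d{dt}\,\frac12\int\rho\,N_\delta*\rho=\int j\cdot\nabla N_\delta*\rho=\int\sigma:\nabla^2N_\delta*\rho .
\]
By \eqref{high} and Lemma \ref{lemR}(b), $\rho\in L^{m+1}$ and $\sigma\in L^{(m+1)/m}$ on $(0,t)\times\R^d$. By the Calder\'on--Zygmund theorem we may let $\delta\to0$, and we get
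\[
\frac d{dt}\mathcal L=\int(1-\rho)\Pi+\int R:\Big(\frac{\mathrm{Id}}d+\nabla^2N*\rho\Big).
\]
The last term is at most $C\|R\|_1+C\|R\|_{3/2}\|\rho\|_3\le Cs(1+\|\rho\|_3)^3\le Cs(1+\cD_s)$.

Since $h$ and $\rho^2$ are nondecreasing functions of $\rho$,
\[
\int h(\rho^2-J_s*\rho^2)=\frac12\iint J_s(x-y)(h(x)-h(y))(\rho(x)^2-\rho(y)^2)\ge0 .
\]
By \eqref{jensen} it follows that $\int h\Pi\ge\int hP(\rho)\ge c\int(h^2+h^{m+1})$. Now write
$(1-\rho)\Pi=-h\Pi-(1-\rho)_+|\Pi|+2(1-\rho)_+\Pi_+$ and use \eqref{pos2}. We obtain
\[
\frac d{dt}\mathcal L+c\,\cX_s\le Cs(1+V)+C\cD_s .
\]
Gronwall's lemma and \eqref{apriori} conclude the proof.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thmB}]
Let $W(z):=\frac{z^m}{m-1}-z^2+\kappa z$. The function $W(z)/z$ is strictly convex and has a nondegenerate zero minimum at $z=1$, so $W(z)\ge c\min\{z,(z-1)^2\}$. By Lemma \ref{lemR}(a),
\begin{equation}\label{EW}
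\cE_s[\rho]=\int W(\rho)+b\int(\rho^2-U^2)+O(s)=\kappa\int(\rho-\rho^m)+\int\Pi+O(s).
\end{equation}
The first equality and \eqref{jensen} give $\int W(\rho)\le\cE_s[\rho]+Cs$. It therefore suffices to bound $\cE_s$ from above, and we may assume $t\ge1$.

By \eqref{apriori} and Proposition \ref{lyap}, there is a time $t'<\min\{t,1/s\}$, admissible in \eqref{edi}, at which $V\le C$ and $\cX_s+\cD_s\le C\vartheta$, where $\vartheta:=\max\{s,1/t\}\le1$. Let $\rho=\rho_s(t')$. Testing \eqref{balance} with $x$ gives
\[
d\int\Pi=\int j\cdot x-\int\operatorname{tr}R\le C\sqrt\vartheta .
\]
For $L\ge1$, apply Lemma \ref{master} with $\lambda=1$ and a $1$-Lipschitz $w$ such that $\one_{B_L}\le w\le\one_{B_{2L}}$. Bounding the mass outside $B_L$ by $V/L^2$, we get
\[
\int\rho(1-\rho)_+\le C\big(L^{d/2}\sqrt\vartheta+s+L^{-2}\big).
\]
We take $L=\vartheta^{-1/(d+4)}$. Since $z-z^m\le Cz(1-z)_+$, \eqref{EW} gives $\cE_s[\rho_s(t)]\le\cE_s[\rho]\le C\vartheta^{2/(d+4)}$.
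\end{proof}

\section{Sharp interfaces on the time scale $1/s$}\label{slow}

In this section $\rho_s$ and all the associated quantities are evaluated at $t=\tau/s$ and regarded as functions of $\tau$. By \eqref{apriori} and Proposition \ref{lyap},
\begin{equation}\label{slowb}
\sup_{\tau\le T}V\le C_T,\qquad\int_0^T(\cX_s+\cD_s)\,d\tau\le C_T\,s .
\end{equation}
A bound of order $s$ on $\cX_s$ turns out to exclude mixtures at every small scale.

\begin{lem}[Compactness in space]\label{space}
Let $s_k\to0$ and let $\rho_k\in\cA$ converge narrowly to $\rho$, with $\cX_{s_k}[\rho_k]/s_k$ bounded. Then $\rho=\one_E$ for some set $E$, and $\rho_k\to\rho$ in $L^1\cap L^m$.
\end{lem}

\begin{proof}
Let $E:=\{\rho>0\}$ and $\lambda_k:=\sqrt{s_k}$. Along a subsequence, $G_\eps*\rho_k(x)\to G_\eps*\rho(x)$ for a.e.\ $(\eps,x)$. Also $G_\eps*\rho\to\rho$ a.e.\ as $\eps\to0$. By Fatou's lemma,
\[
\liminf_{k\to\infty}\frac{U_k^2}{\lambda_k^2}\ge\int_0^1(G_\eps*\rho)^2\,\frac{d\eps}\eps=+\infty\qquad\text{a.e.\ in }E .
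\]
By Lemma \ref{master}, $g_k/\lambda_k$ is bounded in $L^2$. Since
$\rho_k\ge\min\{\ell(\rho_k),1\}\ge\min\{U_k,1\}-g_k$, both $\rho_k/\lambda_k$ and $\ell(\rho_k)/\lambda_k$ tend to $+\infty$ locally in measure on $E$.

Passing to a further subsequence, let $F$ and $F'$ be the weak $L^2_{loc}$ limits of
\[
\frac{\rho_k(1-\rho_k)_+}{\lambda_k+\rho_k}\qquad\text{and}\qquad\frac{g_k/\lambda_k}{1+\ell(\rho_k)/\lambda_k}.
\]
By the Cauchy--Schwarz inequality, $F'=0$ on $E$. Apply \eqref{mast} with $\lambda=\lambda_k$ and $0\le w\in C_c^\infty$. Its last term is $O(s_k|\log s_k|)$ by \eqref{comm}, so $cF\le F'$. Thus $F=0$ on $E$, which implies $(1-\rho_k)_+\to0$ in $L^1_{loc}(E)$.

We also have $(\rho_k-1)_+\to0$ in $L^2\cap L^{m+1}$, and $\int_{E^c}\rho_k\to0$ by weak convergence in $L^1$. Together with tightness, these facts prove the lemma.
\end{proof}

For compactness in time we use the potential $\Psi_s:=-N*\rho_s$. It is subharmonic, and by \eqref{cont}
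\[
\Delta\Psi_s=\rho_s,\qquad\partial_\tau\Psi_s=s^{-1}(\Pi+\sT_0R).
\]
We control the pressure only where $\rho_s<1$. The following comparison principle needs no more than that.

\begin{lem}\label{abp}
Let $B$ be a ball and let $\omega:[\tau_0,\tau_1]\to C^2(\overline B)$ be Lipschitz, with $\Delta\omega\le1$. If $\Psi_s\le\omega$ on the parabolic boundary of $(\tau_0,\tau_1]\times B$, then
\[
\sup_{[\tau_0,\tau_1]\times B}(\Psi_s-\omega)_+^{d+1}\le C_B\int_{\tau_0}^{\tau_1}\!\!\int_B(1-\rho_s)_+(\partial_\tau\Psi_s-\partial_\tau\omega)_+ .
\]
\end{lem}

\begin{proof}
We recall the Krylov--Tso inequality \cite{Ts}. If $u$ is continuous, $\partial_\tau u$ and $\nabla^2u$ are bounded, and $u\le0$ on the parabolic boundary, then $\sup u_+^{d+1}$ is at most $C_B$ times the integral of $\partial_\tau u\,|\det\nabla^2u|$ over $\{\partial_\tau u\ge0,\ \nabla^2u\le0\}$.

Take $u=\eta_\delta*\Psi_s-\omega-a_\delta$, where $a_\delta$ is the maximum of $(\eta_\delta*\Psi_s-\omega)_+$ on the parabolic boundary. Where $\nabla^2u\le0$ we have
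\[
|\det\nabla^2u|\le(-\Delta u/d)^d\le(1-\eta_\delta*\rho_s)_+ .
\]
As $\delta\downarrow0$, the continuous functions $\eta_\delta*\Psi_s$ decrease to $\Psi_s$. Hence $a_\delta\to0$ by Dini's theorem. The integral converges too, because $\partial_\tau\Psi_s\in L^1_{loc}$.
\end{proof}

\begin{lem}[One-sided continuity in time]\label{time}
For $\delta\in(0,1)$ and $0\le\tau_0\le\tau_1\le T$ we have, in $\R^d$,
\[
\Psi_s(\tau_1)\le\eta_\delta*\Psi_s(\tau_0)+\delta+C_{\delta,T}\Big(\|h(\tau_0)\|_2+(\tau_1-\tau_0+s^{1/4})^{\frac1{d+1}}\Big).
\]
\end{lem}

\begin{proof}
For large $|x|$ we have $|N_\delta(x-y)-N_\delta(x)+y\cdot\nabla N_\delta(x)|\le C_\delta|y|^2/|x|$. This follows from Taylor's formula if $|y|\le|x|/2$, and from the Lipschitz bound otherwise. Mass and center of mass are constant in time, and $V\le C_T$. So there is $L=L_{\delta,T}$ such that
\[
\Psi_s(\tau)\le\eta_\delta*\Psi_s(\tau)\le\eta_\delta*\Psi_s(\tau_0)+\delta\qquad\text{for }|x|\ge L,\ \tau\le T .
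\]
Let $a:=\|\eta_\delta*h(\tau_0)\|_\infty\le C_\delta\|h(\tau_0)\|_2$. Lemma \ref{abp} applies in $B_L$ to
$\omega=\eta_\delta*\Psi_s(\tau_0)+\delta+a(L^2-|x|^2)/(2d)$. By \eqref{pos2}, Lemma \ref{lemR}(b) and \eqref{slowb}, the resulting integral is at most
\[
C_{\delta,T}\int_{\tau_0}^{\tau_1}\big(1+s^{-1/4}\sqrt{\cD_s}\big)\,d\tau\le C_{\delta,T}(\tau_1-\tau_0+s^{1/4}).\qedhere
\]
\end{proof}

We next compute $\cI$. For a set $E$ of finite measure let $\Xi_E:=b\int_0^1(G_\eps*\one_E)^2\,d\eps/\eps$. Suppose that $\zeta\in C^1$ is Lipschitz, $\dv\zeta=0$ a.e.\ in $E$, and $\Xi_E\dv\zeta\in L^1(E^c)$. Since $\Pi_s[\one_E]=-bU^2$ on $E^c$, Lemma \ref{lemR} and dominated convergence show that $\cI(E;\zeta)$ exists and
\begin{equation}\label{Iform}
-b\,\cI(E;\zeta)=\int R_0[\one_E]:\nabla\zeta-\int_{E^c}\Xi_E\dv\zeta .
\end{equation}
For each $r>0$ we have $G_\eps(x)\le C_r\eps$ if $|x|\ge r$ and $\eps\le2$. Hence $\Xi_E$ is locally bounded in any open set $\Omega$ with $|E\cap\Omega|=0$.

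If $E$ is smooth and bounded, truncating $K_s$ and integrating by parts gives $\cI_s(\one_E;\zeta)=-2\int_{\partial E}(K_s*\one_E)\,\zeta\cdot\mathbf n$. As $\int_{\partial E}\zeta\cdot\mathbf n=0$, we may subtract the constant $\frac12\int_{B_1}K_s$ from $K_s*\one_E$. Dividing by $s$ and letting $s\to0$ yields
\begin{equation}\label{Ismooth}
b\,\cI(E;\zeta)=\int_{\partial E}H_E\,\zeta\cdot\mathbf n .
\end{equation}

\begin{proof}[\bf Proof of Theorem \ref{thmC}]
We use the index $k$ for quantities associated with $\rho_{s_k}$.

\emph{Step 1: compactness.} Let $0\le f\in C_c(\R^d)$ and $a_k(\tau):=\int f\Psi_k(\tau)$. These functions are uniformly bounded on bounded intervals, and $|\int f(\eta_\delta*\Psi_k-\Psi_k)|\le C_f\delta^2$. We use $|y|=2y_+-y$, Lemma \ref{time} and \eqref{slowb}. For $\delta,\theta\in(0,1)$ this gives
\[
\int_0^T|a_k(\tau+\theta)-a_k(\tau)|\,d\tau\le C_{f,T}\,\delta+C_{f,\delta,T}\,(\theta+s_k^{1/4})^{\frac1{d+1}} .
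\]
By the Kolmogorov--Riesz theorem, $(a_k)$ is relatively compact in $L^1(0,T)$. We apply this to $f=(\Delta\varphi)_\pm$, for $\varphi$ in a countable dense subset of $C_c^\infty$. Since second moments are bounded, we find a subsequence such that $\rho_k(\tau)$ converges narrowly for a.e.\ $\tau$.

By Fatou's lemma and \eqref{slowb}, $\liminf_k\cX_k(\tau)/s_k<\infty$ for a.e.\ $\tau$. Lemma \ref{space} shows that the limit is a characteristic function $\one_{E_\tau}$. The same lemma and Remark \ref{cheb} give (i). Passing to a subsequence, $\rho_k(\tau)\to\one_{E_\tau}$ in $L^1\cap L^m$ for a.e.\ $\tau$.

\emph{Step 2: the expected time derivative.} Let $I,\Omega$ be as in (ii); we may take $I$ bounded. On $I\times\Omega$ let
\[
Z:=\sT_0R_0[\one_{E_\tau}]-\Xi_{E_\tau}.
\]
By \eqref{Iform}, for all $f\in C_c^\infty(\Omega)$ and $\varphi=-N*f$,
\begin{equation}\label{Z}
\int fZ=-b\,\cI(E_\tau;\nabla\varphi).
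\end{equation}
The right hand side vanishes if $\varphi\in C_c^\infty(\Omega)$. Thus $Z(\tau)$ is harmonic in $\Omega$. It is bounded in $L^q_{loc}(\Omega)$, hence in $C^2_{loc}(\Omega)$, uniformly in $\tau$.

\emph{Step 3: the pressure in the vacuum.} We claim that, for every ball $B\Subset\Omega$,
\begin{equation}\label{sharp}
\int_I\int_B(1-\rho_k)_+(\partial_\tau\Psi_k-Z)_+\to0 .
\end{equation}
Take a ball $B'$ with $B\Subset B'\Subset\Omega$. Let $\rho_k':=\rho_k\one_\Omega$ and $\Pi_k':=\Pi_{s_k}[\rho_k']$. Write $u_\eps=u_\eps'+u_\eps''$, where $u_\eps'=G_\eps*\rho'_k$. In $B'$ we have
\[
\Pi_k'-\Pi_k=b\int_0^{\eps_{s_k}}\big(2u_\eps'u_\eps''+(u_\eps'')^2\big)\,d\mu_{s_k}.
\]
Here $0\le u_\eps''\le C_{B',\Omega}\,\eps$ and $u_\eps''\to G_\eps*\one_{E_\tau}$, while $\|u_\eps'\|_1=\|\rho_k'\|_1\to0$. Hence $(\Pi_k'-\Pi_k)/s_k\to\Xi_{E_\tau}$ in $L^1(I\times B')$. By Lemma \ref{lemR}(b), in the same space,
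\begin{equation}\label{two}
\partial_\tau\Psi_k-Z-\frac{\Pi_k'}{s_k}\to0,\qquad\frac{\bar\Pi_k-\Pi_k'}{s_k}\to\sT_1R_0[\one_{E_\tau}]-\Xi_{E_\tau}.
\end{equation}

Given $\delta>0$, choose $\gamma\in C_c^\infty(I\times B')$ within distance $\delta$ of the last limit. For large $k$ we then have $\|\bar\Pi_k-s_k\gamma-\Pi_k'\|_{L^1(I\times B')}\le2\delta s_k$. Apply \eqref{pos1} to $\rho_k'$ and $f=w(\bar\Pi_k-s_k\gamma)$, where $w$ is smooth and $\one_B\le w\le\one_{B'}$. Note that $f\le\bar\Pi_k-s_k\gamma$ where $f>0$, and that $\int_I\|\nabla f\|_q\,d\tau=O(\sqrt{s_k})$ by \eqref{grad} and \eqref{slowb}. We get
\[
\int_I\int_B(1-\rho_k)_+(\Pi_k')_+\le C\delta s_k+O(s_k^{5/4}).
\]
With the first limit in \eqref{two}, this proves \eqref{sharp}.

\emph{Step 4: the inequality in} (ii). Let $\Psi:=-N*\one_{E_\tau}$. Call $\tau\in I$ good if $|E_\tau\cap\Omega|=0$ and $\rho_k(\tau)\to\one_{E_\tau}$ in $L^1\cap L^m$. Let $B=B_r(x_0)$ with $B_{2r}(x_0)\Subset\Omega$. For good times $\tau_0<\tau_1\le\tau_0+\theta$ and for $\delta'>0$, put
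\[
\omega(\tau,x):=\Psi(\tau_0,x)+\int_{\tau_0}^\tau Z(\tau',x)\,d\tau'+\frac{|x-x_0|^2}{2d}+\delta' .
\]
Then $\Delta\omega=1$ in $B$. If $\delta<r$, then $\eta_\delta*\Psi_k(\tau_0)\to\eta_\delta*\Psi(\tau_0)=\Psi(\tau_0)$ uniformly on $\overline B$. Choose first $\delta$ and then $\theta$, independently of $\tau_0$ and $\delta'$, so that
\[
\delta+C_{\delta,T}\,\theta^{\frac1{d+1}}+\theta\sup_{I\times B}|Z|\le\frac{r^2}{2d}.
\]
For large $k$ we then have $\Psi_k\le\omega$ on the parabolic boundary of $(\tau_0,\tau_1]\times B$. At time $\tau_0$ this follows from $\Psi_k\le\eta_\delta*\Psi_k$, and on $\partial B$ from Lemma \ref{time}.

Lemma \ref{abp} and \eqref{sharp} give $\Psi(\tau_1)\le\omega(\tau_1)$ a.e.\ in $B$, and so at $x_0$ by continuity. We let $\delta'\to0$ and add up over time steps of length at most $\theta$. For all good $\tau_0<\tau_1$, the harmonic function
\[
F:=\Psi(\tau_1)-\Psi(\tau_0)-\int_{\tau_0}^{\tau_1}Z\,d\tau
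\]
is therefore nonpositive in $\Omega$. Since $\int f\Psi(\tau)=\int_{E_\tau}\varphi$, inequality \eqref{rich} follows from \eqref{Z}.

\emph{Step 5: equality.} Suppose that $\R^d\setminus\Omega\subset B_L$. If $f\ge0$ is radial and supported outside $\overline{B_L}$, then $\varphi$ is constant in $B_L$. So $\int_{E_\tau}\varphi$ is constant in time and $\cI(E_\tau;\nabla\varphi)=0$, which gives $\int fF=0$. Thus $F=0$ outside $\overline{B_L}$. By analyticity, $F=0$ in every unbounded component of $\Omega$.

\emph{Step 6: proof of} (iii). Fix $\tau$ and a point $x\notin\overline{E_\tau}$. Take as $\Omega$ the exterior of a large ball together with a thin neighborhood of a path joining it to $x$ in $\R^d\setminus\overline{E_\tau}$. Then equality holds in \eqref{rich} near $\tau$. Let $\psi$ be the harmonic extension of $H_{E_\tau}$ to $E_\tau$. By \eqref{Ismooth} and Green's formula, $\int_{\partial E_\tau}\varphi\,(v_{\mathbf n}+\partial_{\mathbf n}\psi)=0$. Hence the single layer potential of $v_{\mathbf n}+\partial_{\mathbf n}\psi$ vanishes outside $\overline{E_\tau}$. By continuity and the maximum principle it vanishes everywhere, so its density is zero.
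\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thmD}]
Since $\cE_s\ge-Cs$, \eqref{edi} now gives $\int_0^\infty\cD_s\,d\tau\le Cs^2$. The flux in the time variable $\tau$ is $j/s$. As in the proof of Theorem \ref{thmA}, a subsequence $\rho_k(\tau)$ converges narrowly for every $\tau$. With $\langle\cdot,\cdot\rangle$ the $L^2$ product,
\begin{equation}\label{Eexp}
\cE_s[\rho]=\int W(\rho)+b\int_0^{\eps_s}\langle\rho,\rho-u_\eps\rangle\,d\mu_s-b\int_{\eps_s}^\infty\langle\rho,u_\eps\rangle\,d\mu_s .
\end{equation}
By Plancherel's theorem, $\langle\rho,u_\eps\rangle\le C\eps^{-1/2}$ for $\eps\ge1$, so the last term is $O(s)$. The first two terms are nonnegative, and therefore they are $O(s)$ along the solution.

The quantity $\langle\rho,\rho-u_\eps\rangle$ increases with $\eps$ and dominates $\|\rho-u_\eps\|_2^2$. Hence $\limsup_k\|\rho_k-G_\eps*\rho_k\|_2^2\le C/|\log\eps|$ for $\eps<1$. It follows that $\rho_k(\tau)$ converges in $L^2$, and in $L^1$ by tightness. The limit is a characteristic function because $\int W(\rho_k)\to0$.

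The fluxes $j_k/s_k$ have a weak limit $\one_{E_\tau}v$, which satisfies the continuity equation. Computing the Fourier symbols shows that
\[
\Per(E)=\int_0^1\langle\one_E,\one_E-G_\eps*\one_E\rangle\frac{d\eps}\eps-\int_1^\infty\langle\one_E,G_\eps*\one_E\rangle\frac{d\eps}\eps .
\]
So \eqref{edi}, \eqref{Eexp} and lower semicontinuity give \eqref{edilim}. Dominated convergence gives the last assertion of the theorem. The same formula shows that $\Xi_{E_\tau}\in L^1(E_\tau^c)$.

By \eqref{grad}, $\Pi_k/s_k$ is bounded in $L^q_{loc}$ in space and time. Let $\varpi$ be a weak limit. By \eqref{balance} and Lemma \ref{lemR}(b),
\[
\one_{E_\tau}v=-\nabla\varpi-\dv R_0[\one_{E_\tau}].
\]
In view of \eqref{Iform}, \eqref{darcy} follows if $\varpi=-\Xi_{E_\tau}$ outside $E_\tau$. It suffices to show, for fixed $\tau$ and $E=E_\tau$, that $\Pi_k/s_k\to-\Xi_E$ locally in measure on $E^c$.

If $\rho_k(x)\le\frac12$, then $\rho_k(y)\le CW(\rho_k(y))+C(\rho_k(x)-\rho_k(y))^2$ for all $y$, as one sees by distinguishing whether $\rho_k(y)\le\frac34$. The second term in \eqref{Eexp} equals $\frac b2\iint J_s(x-y)(\rho(x)-\rho(y))^2$. Hence
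\[
\int_{\{\rho_k\le1/2\}}(\rho_k+J_{s_k}*\rho_k)\le Cs_k .
\]
The set $E^c\cap\{\rho_k>\frac12\}$ has vanishing measure. On $\{\rho_k\le\frac12\}$ we have, for $\eps_0<1$,
\[
\frac1{s_k}\Big|\Pi_k+b\int_{\eps_0}^{\eps_{s_k}}u_\eps^2\,d\mu_{s_k}\Big|\le b\,\frac{\rho_k+J_{s_k}*\rho_k}{s_k}\ \sup_{\eps<\eps_0}G_\eps*\rho_k .
\]
The fraction on the right is bounded in $L^1$. The supremum is at most $\sup_\eps G_\eps*|\rho_k-\one_E|+\sup_{\eps<\eps_0}G_\eps*\one_E$. By \eqref{hopf} and the Lebesgue differentiation theorem, it tends to $0$ locally in measure on $E^c$ when $k\to\infty$ and then $\eps_0\to0$. In the same double limit, $bs_k^{-1}\int_{\eps_0}^{\eps_{s_k}}u_\eps^2\,d\mu_{s_k}\to\Xi_E$ in $L^1(E^c)$. This completes the proof.
\end{proof}

\section{Comments and open problems}\label{open}

\noindent$\bullet$ The measure $\nu_{t,x}$ attached to Theorem \ref{thmA} is determined by the limits $\rho$ and $p$. We do not prove that it is the Young measure generated by $(\rho_{s_k})$, nor that it satisfies the entropy inequalities of \cite{Pl}, which come from a different regularization. It is open for which data $p\ge0$. In that case \eqref{sand} reduces to the Stefan problem $\partial_t\rho=\Delta P(\rho)_+$.

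\medskip\noindent$\bullet$ We prove no regularity of the sets $E_\tau$, and for general data \eqref{rich} gives information only where the vacuum has interior points. In a bounded cavity we obtain an inequality, whose defect acts as an additional suction. We do not know whether this defect can be nonzero. Theorem \ref{thmD} excludes it when the initial energy excess is $O(s)$.

\medskip\noindent$\bullet$ For data in the unstable range, the sets $E_\tau$ emerge from a microscopic mixture, and we do not expect them to be independent of the subsequence. For a smooth initial set, well-posedness of \eqref{HS} and a weak-strong uniqueness principle based on \eqref{edilim} would give convergence of the whole family.

\medskip\noindent$\bullet$ We do not know whether the exponent $2/(d+4)$ in Theorem \ref{thmB} is optimal.

\section*{Appendix}

\begin{proof}[\bf Proof of Lemma \ref{lemR}]
The functions $G_1$ and $\nabla G_1$ decay exponentially and belong to $L^{2d/(2d-1)}$, and $|x||\nabla^2G_1(x)|$ is integrable. Define the square function
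\[
S[f]^2:=\int_0^\infty\max\{1,\eps^{1/4}\}|\nabla G_\eps*f|^2\,d\eps+\int_1^\infty\eps^{-3/4}|G_\eps*f|^2\,d\eps .
\]
For $s\le1/4$ we have, pointwise,
\[
|R_s[\rho]|\le CsS[\rho]^2,\qquad|R_s[\rho]-R_s[\rho']|\le CsS[\rho-\rho']\,S[\rho+\rho'].
\]
Let $w(x)=(1+|x|^2)^{\alpha/2}$ with $0\le\alpha\le1/8$. We claim that
\begin{equation}\label{LP}
\|wS[f]\|_l\le C_l\big(\|wf\|_1+\|wf\|_l\big),\qquad2\le l<\infty .\tag{A.1}
\end{equation}

We first treat $\eps<1$. Since $G_\eps*f=\int_0^\infty e^{-a}e^{a\eps\Delta}f\,da$, Minkowski's inequality gives
\[
\int_0^\infty|\nabla G_\eps*f|^2\,d\eps\le\pi\int_0^\infty|\nabla e^{t\Delta}f|^2\,dt .
\]
By the Littlewood--Paley theorem \cite[Chapter I, Section 6.3]{St}, the square root of the last integral has $L^l$ norm at most $C_l\|f\|_l$. We apply this to $wf$. As $w$ is $1$-Lipschitz,
\[
|w\nabla G_\eps*f-\nabla G_\eps*(wf)|\le(|\cdot||\nabla G_\eps|)*|f|,
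\]
and the $L^l$ norm of this error is at most $C\|f\|_l$, uniformly in $\eps$. This settles the range $\eps<1$.

For $\eps>1$ we use $w(x)\le Cw(y)w(x-y)$ and Young's inequality. With $\frac1{l_1}=\frac1l+\frac1{2d}$,
\[
\|wG_\eps*f\|_l+\sqrt\eps\,\|w\nabla G_\eps*f\|_l\le C\eps^{\frac\alpha2-\frac14}\|wf\|_{l_1}.
\]
Since $\int_1^\infty\eps^{\alpha-5/4}d\eps<\infty$, Minkowski's inequality completes the proof of \eqref{LP}.

Part (b) follows from \eqref{LP} with $\alpha=0$ and dominated convergence. So does the second claim in (a), because $\int\rho K_s*\rho=\iint(u_\eps^2+\eps|\nabla u_\eps|^2)\,dx\,d\mu_s$.

For the first claim in (a), let $\rho$ be smooth with compact support. From $\rho=u_\eps-\eps\Delta u_\eps$ we get
\[
2\rho\nabla u_\eps=\dv\big((u_\eps^2+\eps|\nabla u_\eps|^2)\,\mathrm{Id}-2\eps\nabla u_\eps\otimes\nabla u_\eps\big).
\]
We test with $\zeta$, integrate against $\mu_s$ and use $\cI_s(\rho;\zeta)=-2\int\rho\,\zeta\cdot\nabla K_s*\rho$. This gives the identity. It extends to general $\rho$ because both sides are continuous on $L^1\cap L^m$.

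For (c), take $\alpha=d/q'$, which is at most $1/8$ by \eqref{q}. Then $w^{-2}\in L^{q'}$ and $w^2$ is $1$-Lipschitz. The commutator of $\sT_1$ with $w^2$ has a kernel bounded by $C|x-y||\nabla^2G_1(x-y)|$, so it is bounded on $L^q$. Hence
\[
\|\sT_1R\|_1\le C\|w^2\sT_1R\|_q\le C\|w^2R\|_q\le Cs\big(\|w\rho\|_1^2+\|w\rho\|_{2q}^2\big).
\]
We have $\|w\rho\|_1^2\le M(M+V)$. With $\theta=\frac{m-2q}{m-1}$, \eqref{q} and H\"older's inequality give $\|w\rho\|_{2q}^{2q}\le(M+V)^\theta(\int\rho^m)^{1-\theta}$. This proves (c).
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{exist}]
Here $s$ is fixed. We first show that if $\rho_k\in\cA$ converge narrowly and $\cD_s[\rho_k]$ is bounded, then they converge in $L^1\cap L^m$. For each $\eps$, $G_\eps*\rho_k$ converges in $H^1$. By dominated convergence in $\eps$, $U_k^2$ and $R_k$ converge in $L^1$. They are bounded in $L^{m/2}$, so they converge in $L^q$. By \eqref{grad}, $Q(\rho_k)=\bar\Pi_k-\sT_1R_k+bU_k^2$ is relatively compact in $L^q_{loc}$. As $Q$ is strictly increasing, subsequences of $(\rho_k)$ converge a.e. The claim follows from \eqref{high} and tightness. In particular, $\cD_s$ is narrowly lower semicontinuous on $\cA$.

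The existence of discrete minimizers and of limit curves, and the lower semicontinuity of $\cF_s$, are shown for all $\beta\ge0$ in \cite[Propositions 4.1--4.3]{HMVV}. Let $\delta$ be the time step. Let $\bar\rho_\delta$ be the piecewise constant interpolation and $\tilde\rho_\delta$ De Giorgi's variational interpolation \cite[Section 3.2]{AGS}. Both stay in $\cA$, for suitable $C_0$, and at each time they converge narrowly to the limit curve $\rho$.

A minimizer $\rho'$ of $\cF_s+W_2^2(\cdot,\rho'')/(2\delta')$ satisfies $\cD_s[\rho']\le W_2^2(\rho',\rho'')/\delta'^2$. To see this, push $\rho'$ forward by $x\mapsto x+a(\zeta(x)-\bar\zeta)$ and differentiate at $a=0$, as in \cite[Proposition 4.4]{HMVV}. Here $\bar\zeta$ is the mean of $\zeta$ with respect to $\rho'$, so the center of mass is preserved. The discrete energy identity \cite[Lemma 3.2.2]{AGS} then gives
\[
\cF_s[\bar\rho_\delta(t)]+\frac12\int_{\lceil t'/\delta\rceil\delta}^{\lceil t/\delta\rceil\delta}\big(\cD_s[\bar\rho_\delta]+\cD_s[\tilde\rho_\delta]\big)\le\cF_s[\bar\rho_\delta(t')] .
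\]
By the first part and Remark \ref{cheb}, $\bar\rho_\delta\to\rho$ in $L^1\cap L^m((0,T)\times\R^d)$. This convergence is what is needed to pass to the limit in the discrete equation, as in the proof of \cite[Theorem 1.3]{HMVV}. Along a subsequence the energies converge for a.e.\ $t'$, and Fatou's lemma gives \eqref{edi}.
\end{proof}

\end{document}
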